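\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Diff}{\mathrm{Diff}_\partial}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
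\newtheorem{remark}[equation]{Remark}

\title[Finite covers in the stable classification of $4$-manifolds]{Finite covers in the stable classification\\ of $4$-manifolds and their families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the stable theory of $4$-manifolds holds unstably after passing to finite covers, provided that there is one $S^2\times S^2$ summand and that the fundamental group does not have property~$(\tau)$. For residually finite groups of this kind, Kreck's stable invariants and the Euler characteristic classify such closed, smooth $4$-manifolds up to commensurability. For spin manifolds with $2$-dimensional fundamental group, the only further invariants needed are the signature and the Kervaire--Milnor invariant. There is a topological version that does not require the group to be good. For diffeomorphism groups relative to a $\pi_1$-surjective boundary, we prove that homological stability holds in all degrees in the limit over finite covers. This gives a Madsen--Weiss theorem in dimension four in which covering spaces take the place of stabilisation.
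\end{abstract}

\maketitle

\section{Introduction}

Write $S:=S^2\times S^2$, and let $M\#kS$ be the connected sum of a $4$-manifold $M$ with $k$ copies of~$S$. Closed $4$-manifolds $M$ and $N$ are \emph{stably diffeomorphic} if $M\#kS\cong N\#lS$ for some $k$ and $l$. They are \emph{commensurable} if a finite cover of $M$ is diffeomorphic to a finite cover of $N$. Our manifolds are connected and oriented, and they are smooth unless we call them topological. Diffeomorphisms, homeomorphisms, covering maps, and codimension zero embeddings preserve orientations.

Kreck~\cite{Kreck} reduced the stable classification to bordism theory, and Kasprowski, Powell, and Teichner~\cite{KPT} expressed the answer for spin manifolds with $2$-dimensional fundamental group through the signature and the Kervaire--Milnor invariant. To classify the manifolds themselves one has to cancel the copies of $S$. Homeomorphic closed $4$-manifolds are stably diffeomorphic~\cite{Wall,Gompf84}, and \emph{Wall's stabilisation problem} asks whether a single copy of $S$ suffices for them. The purpose of this article is to show that, up to finite covers, a single copy suffices for most fundamental groups of interest. This holds for arbitrary stable diffeomorphisms, and also in families.

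The condition on the group $\pi$ is that it does not have property~$(\tau)$, which we recall in Section~\ref{sub:tau}. It is satisfied whenever a finite index subgroup of $\pi$ maps onto $\Z$. For a finite quotient $G$ of $\pi_1(M)$, let $M_G$ denote the associated regular cover.

\begin{thm}\label{thm:cancel}
Let $M$ and $N$ be closed $4$-manifolds with $M\#kS\cong N\#kS$, and use this diffeomorphism to identify both fundamental groups with $\pi$. Suppose that $\pi$ does not have property~$(\tau)$.
\begin{enumerate}[(i)]
\item There is a finite quotient $G$ of $\pi$ such that $(M\#S)_G\cong (N\#S)_G$.
\item Given an epimorphism $\pi\to\Z$, one can take $G=\Z/n$ for every sufficiently large $n$.
\item The same statements hold for topological $4$-manifolds and homeomorphisms.
\end{enumerate}
\end{thm}

Let $S^\circ$ be the complement of an open ball in $S$. A \emph{summand} of a $4$-manifold is an embedding of $S^\circ$ in its interior. We call the intersection form $H_2(\wt M;\Z)\times H_2(\wt M;\Z)\to\Z$ of the universal cover \emph{primitive} if no prime divides all of its values, and \emph{indefinite} if there are classes of positive and of negative square.

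\begin{thm}\label{thm:comm}
Let $M$ and $N$ be closed $4$-manifolds, and suppose that $\pi_1(M)$ is residually finite and does not have property~$(\tau)$.
\begin{enumerate}[(i)]
\item Suppose that $\wt M$ and $\wt N$ each have a summand. Then $M$ and $N$ are commensurable if and only if they have finite covers that are stably diffeomorphic and have equal Euler characteristics.
\item Let $M$ and $N$ be topological, and suppose that the intersection form of $\wt M$ is primitive and indefinite. Then $M$ and $N$ have homeomorphic finite covers if and only if they have finite covers that are stably homeomorphic and have equal Euler characteristics.
\item The hypothesis on $\wt M$ in {\rm(ii)} holds whenever $M$ is stably homeomorphic to a manifold with smaller Euler characteristic.
\end{enumerate}
\end{thm}

Every stable classification for such groups thereby becomes a classification up to commensurability. Here are two instances. As in~\cite{KPT}, a $2$-dimensional group is required to have a finite $2$-complex as its classifying space.

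\begin{cor}\label{cor:2dim}
Let $M$ and $N$ be closed $4$-manifolds whose universal covers each have a summand.
\begin{enumerate}[(i)]
\item Suppose that $M$ and $N$ are spin, and that $\pi_1(M)$ is $2$-dimensional, residually finite, and does not have property~$(\tau)$. Then $M$ and $N$ are commensurable if and only if they have finite covers $M'$ and $N'$ such that
\begin{enumerate}[(a)]
\item $\chi(M')=\chi(N')$ and $\sigma(M')=\sigma(N')$, and
\item some isomorphism $\pi_1(M')\cong\pi_1(N')$ identifies the Kervaire--Milnor invariants.
\end{enumerate}
\item If $\pi_1(M)$ is free, then $M$ has a finite cover that is diffeomorphic to the connected sum of a simply-connected manifold and copies of $S^1\times S^3$. Up to homeomorphism, the same is true of every closed topological $4$-manifold with free fundamental group and indefinite intersection form.
\end{enumerate}
\end{cor}

\begin{example}\label{ex:surface}
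Let $\pi_1(M)$ be the fundamental group of a closed, oriented surface of genus $g\geq 2$. If $\wt M$ is spin, then $M$ has a finite spin cover, whose Kervaire--Milnor invariant $\tau\in\Z/2$ is independent of the choice of cover. So there are three types: $\wt M$ not spin, $\tau=0$, and $\tau=1$. Among those $M$ whose universal cover has a summand, a complete set of smooth commensurability invariants is
\[\frac{\chi(M)}{g-1},\qquad \frac{\sigma(M)}{g-1},\qquad\text{and the type.}\]
The details are in Section~\ref{sec:classification}.
\end{example}

\begin{example}\label{ex:necessary}
The summand cannot be dispensed with. Let $M$ be the fibre sum of the rational elliptic surface with $T^2\times T^2$, blown up once, and let $N:=(T^2\times S^2)\#2\CP^2\#11\ol{\CP}{}^2$. Both have fundamental group $\Z^2$, Euler characteristic $13$, signature $-9$, and non-spin universal cover, so they are stably diffeomorphic. Every finite cover of $N$ has a summand. Every finite cover of $M$ is symplectic~\cite{Gompf95} with $b_2^+\geq3$, and so has none~\cite{Taubes}.
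\end{example}

Our strongest result concerns families. Let $W$ be a compact $4$-manifold with connected, nonempty boundary such that $\pi_1(\partial W)\to\pi_1(W)$ is onto. Examples are $2$-handlebodies, and closed manifolds with an open neighbourhood of a $1$-skeleton removed. Let $\Diff(W)$ be the group of diffeomorphisms that are the identity near $\partial W$. Lifting gives homomorphisms $\Diff(W)\to\Diff(W_G)$, and these form a directed system over the finite quotients $G$ of $\pi_1(W)$.

\begin{thm}\label{thm:families}
Let $W$ be as above, suppose that $\pi_1(W)$ does not have property~$(\tau)$, and let $j\geq0$.
\begin{enumerate}[(i)]
\item If an element of $\pi_j\Diff(W)$ becomes trivial in $\pi_j\Diff(W\#kS)$ for some $k$, then it becomes trivial in $\pi_j\Diff((W\#S)_G)$ for some finite quotient $G$.
\item If $W$ has a summand, then stabilisation induces an isomorphism
\[\colim_G H_j(B\Diff(W_G);\Z)\xrightarrow{\ \cong\ }\colim_G\,\colim_g H_j(B\Diff(W_G\#gS);\Z).\]
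\end{enumerate}
\end{thm}

The target in (ii) is known. Factor the tangent bundle of $W_G$ as a $2$-connected map $W_G\to B_G$ followed by a $2$-coconnected fibration $\theta_G\colon B_G\to BO(4)$. Since $(W_G,\partial W_G)$ is $1$-connected, the space of $\theta_G$-structures on $W_G\#gS$ relative to the boundary is contractible. The stable homology theorem of Galatius and Randal-Williams~\cite[Theorem~1.5]{GRW} then identifies the inner colimit with the homology of $\Omega^\infty_0MT\theta_G$. Hence
\[\colim_G H_j(B\Diff(W_G);\Z)\cong\colim_G H_j(\Omega^\infty_0MT\theta_G;\Z)\qquad\text{for all }j.\]

In the topological category, Hambleton and Kreck~\cite{HK} proved cancellation down to one copy of $S$ for finite fundamental groups. Crowley and Sixt~\cite{CS} treated polycyclic-by-finite groups, with a number of copies that depends on the Hirsch length. These results need no covers, but they use the disc embedding theorem for the group in question, and a recent preprint~\cite{OpenAI} asserts that this theorem fails for nonabelian free groups. We use disc embedding only in simply-connected manifolds.

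Without covers, several results go in the opposite direction to ours. Kang~\cite{Kang} found exotic contractible manifolds that survive one stabilisation, and Lin~\cite{Lin} found an exotic diffeomorphism that does so. Konno and Lin~\cite{KL} showed that smooth homological stability fails for simply-connected $4$-manifolds in every positive degree. Nicholson~\cite{Nicholson} constructed stably diffeomorphic closed manifolds that need arbitrarily many stabilisations even to become homotopy equivalent. His groups map onto $\Z$, so the covers in Theorem~\ref{thm:cancel} cannot be omitted.

We do not solve Wall's problem itself. The cover $(M\#S)_G$ is $M_G\#|G|S$, and what we prove is that the number of stabilisations needed can be made an arbitrarily small fraction of $|G|$. In particular we say nothing about simply-connected manifolds. The following also remains open.

\begin{question}
Does the conclusion of Theorem~\ref{thm:cancel}\,{\rm(i)} hold for $\pi=\mathrm{SL}_3(\Z)$?
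\end{question}

\subsection{Review of the stable classification}\label{sub:review}

We will use two cases of Kreck's theorem~\cite[Theorem~C]{Kreck}. Closed $4$-manifolds with non-spin universal covers and fundamental group $\pi$ are stably diffeomorphic exactly when their signatures agree and, for some identification of the groups, their fundamental classes have the same image in $H_4(\pi;\Z)$. For spin manifolds the criterion is equality in $\Omega_4^{\mathrm{Spin}}(B\pi)$, for some identification of the groups and some spin structures. For stable homeomorphism one adds the Kirby--Siebenmann invariant in the first case, and uses topological spin bordism in the second.

If $\pi$ is $2$-dimensional and $M$ is spin, then the Kervaire--Milnor invariant on the radical of the equivariant intersection form defines a homomorphism $\tau_M\colon H^2(\pi;\Z\pi)\to\Z/2$. By~\cite[Theorem~1.2]{KPT}, the signature and $\tau_M$, taken up to automorphisms of $\pi$, are complete stable diffeomorphism invariants.

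\subsection{Review of property \texorpdfstring{$(\tau)$}{(tau)}}\label{sub:tau}

A finitely generated group $\pi$ has \emph{property $(\tau)$} if the Cayley graphs of its finite quotients, with respect to a fixed finite generating set, are expanders~\cite{Lubotzky}. The letter is unrelated to the Kervaire--Milnor invariant. Explicitly, $\pi$ does \emph{not} have property~$(\tau)$ if and only if, for every finite $F\subseteq\pi$ and every $\epsilon>0$, there is a finite quotient $G$ and a subset $U\subseteq G$ with
\begin{equation}\label{eq:nontau}
0<|U|\leq |G|/2\qquad\text{and}\qquad |Ug\,\triangle\, U|\leq\epsilon|U|\ \text{ for all }g\in F.
\end{equation}
Having property~$(\tau)$ is unaffected by passing to or from a subgroup of finite index. Finite groups and Kazhdan groups have it. Groups with positive virtual first Betti number do not. Among these are the infinite free, surface, polycyclic, and Artin groups, all groups of positive deficiency, and, by geometrisation and~\cite{Agol}, all infinite fundamental groups of closed $3$-manifolds.

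\subsection{Relating stabilisations and partitions}\label{sub:relating}

The link between the two subjects is the following notion.

\begin{definition}
Let $F\subseteq\pi$ be a finite subset, let $\delta>0$, and let a finite quotient $G$ of $\pi$ be partitioned into \emph{blocks}. An element $x\in G$ is \emph{interior} if $xF$ is contained in the block of $x$. We have an \emph{$(F,\delta)$-partition} if every block has at most $\delta|G|$ elements, and at most $\delta|G|$ elements of $G$ fail to be interior.
\end{definition}

\begin{thm}\label{thm:technical}
Let $\pi$ be a finitely generated group.
\begin{enumerate}[(i)]
\item If $\pi$ does not have property~$(\tau)$, then for every finite $F\subseteq\pi$ and every $\delta>0$, some finite quotient of $\pi$ admits an $(F,\delta)$-partition.
\item Let $M\#kS\cong N\#kS$, with fundamental group $\pi$. There is a finite set $F\subseteq\pi$ such that, whenever a finite quotient $G$ admits an $(F,\delta)$-partition,
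\[M_G\#mS\cong N_G\#mS\qquad\text{for all }m\geq 2k\delta|G|.\]
The same holds in the topological category.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:cancel} assuming Theorem~\ref{thm:technical}]
We may assume that $k\geq1$. Take $F$ from Theorem~\ref{thm:technical}\,(ii), and take $G$ from Theorem~\ref{thm:technical}\,(i) with $\delta=1/(2k)$. Then, in either category,
\[(M\#S)_G\cong M_G\#|G|S\cong N_G\#|G|S\cong(N\#S)_G.\]
For the cyclic quotients, cut $\Z/n$ into intervals of length about $\sqrt n$. The number of elements that are not interior is $O(\sqrt n)$, so this is an $(F,\delta)$-partition once $n$ is large.
\end{proof}

The proof of Theorem~\ref{thm:technical}\,(ii) changes $M_G$ into $N_G$ one block at a time, using the same stabilisations for every block. Reusing a stabilisation is a familiar device; see for example~\cite{BS}. Lackenby~\cite{Lackenby} related property~$(\tau)$ to the growth of Heegaard genus in finite covers of $3$-manifolds, and our results can be read as an analogue of his. Theorem~\ref{thm:technical}\,(i) is a finite counterpart of the theorem of Jones and Schmidt~\cite{JS} that an ergodic action which is not strongly ergodic has a hyperfinite quotient relation; compare also~\cite{AE}. We give a direct proof.

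\subsubsection*{Organisation of the paper}
Section~\ref{sec:partitions} constructs the partitions. Section~\ref{sec:summands} completes the proof of Theorem~\ref{thm:technical} and explains how to find summands in finite covers. The classification results are deduced in Section~\ref{sec:classification}. In Section~\ref{sec:spaces} we introduce spaces of manifolds with many summands, and in Section~\ref{sec:families} we use them to prove Theorem~\ref{thm:families}.

\section{Partitions of finite quotients}\label{sec:partitions}

Property \eqref{eq:nontau} provides a single cut of $G$ with small boundary. We will superimpose random translates of this cut.

\begin{proof}[Proof of Theorem~\ref{thm:technical}\,{\rm(i)}]
We may assume that $\delta<1$, and that $F$ is symmetric and generates $\pi$. Choose, in this order,
\[r:=\delta^2/9,\qquad L>0\text{ with }e^{-Lr}\leq\delta^2/3,\qquad \epsilon:=\min\Big\{r,\frac{\delta^2}{3|F|(L+1)}\Big\}.\]
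Take $G$ and $U$ as in \eqref{eq:nontau}. Put $u:=|U|/|G|$ and
\[\rho(x,y):=|Ux^{-1}\,\triangle\,Uy^{-1}|\,/\,|U|\qquad(x,y\in G).\]
This is a left invariant pseudometric on $G$, and $\rho(x,xg)\leq\epsilon$ for $g\in F$.

We claim that each closed $\rho$-ball of radius $r$ has at most $3r|G|$ elements. The average of $\rho(1,y)$ over $y\in G$ is $2(1-u)\geq1$, so there is $y$ with $\rho(1,y)\geq1$. Join $1$ to $y$ by a path in the Cayley graph with respect to $F$. For each integer $i$ with $0\leq i\leq 1/(3r)$, let $x_i$ be the first vertex on this path with $\rho(1,x_i)\geq3ir$. Each step has length at most $r$, so $\rho(1,x_i)<3ir+r$. The $x_i$ are therefore more than $2r$ apart. The balls around them are disjoint, they have equal cardinalities, and there are more than $1/(3r)$ of them. This proves the claim.

Let $m:=\lceil L/u\rceil$, so that $L\leq mu\leq L+1$. Choose $g_1,\dots,g_m\in G$ independently and uniformly at random. Put $x$ and $y$ in the same block if each set $g_iU$ contains both of them or neither. One set $g_iU$ separates $x$ from $y$ with probability $u\rho(x,y)$. Consequently:
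\begin{enumerate}[(a)]
\item $x$ and $y$ lie in the same block with probability $(1-u\rho(x,y))^m\leq e^{-L\rho(x,y)}$;
\item $x$ fails to be interior with probability at most $|F|mu\epsilon\leq\delta^2/3$.
\end{enumerate}
Let $q_1$ be the proportion of pairs $(x,y)\in G\times G$ that lie in the same block, and let $q_2$ be the proportion of elements that are not interior. By the claim, (a), and (b), the expected value of $q_1+q_2$ is at most
\[3r+e^{-Lr}+\delta^2/3\leq\delta^2.\]
Fix an outcome with $q_1+q_2\leq\delta^2$. A block with $b$ elements contributes $(b/|G|)^2$ to $q_1$, so $b\leq\delta|G|$. Also $q_2\leq\delta$, and so we have an $(F,\delta)$-partition.
\end{proof}

\begin{remark}\label{rem:partitions}
Given an $(F,\delta)$-partition, we write $G_0$ for the set of elements that are not interior, and $G_1,\dots,G_v$ for the sets of interior elements of the individual blocks. From now on we only use the following properties.
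\begin{enumerate}[(a)]
\item $G=G_0\sqcup G_1\sqcup\dots\sqcup G_v$, with $|G_i|\leq\delta|G|$ for all $i\geq0$, and $\delta|G|\geq1$.
\item If $x\in G_i$ and $y\in G_{i'}$ with $i,i'\geq1$ and $i\neq i'$, then $y\notin xF$.
\end{enumerate}
\end{remark}

\section{Summands in covering spaces}\label{sec:summands}

Let $S_k^\circ$ be the connected sum of $k$ copies of $S$ with an open ball removed. To \emph{collapse} an embedded copy of $S_k^\circ$ means to replace it by $D^4$. If $Z'$ arises from $Z$ in this way, then $Z\cong Z'\#kS$, and the two fundamental groups are canonically identified.

By the disc theorem, two ordered collections of the same number of disjoint parametrised balls in the interior of a connected manifold are related by a diffeomorphism with compact support in the interior. So the result of stabilising does not depend on where this is done, and the new summands can be matched up in any order. In the topological category all embeddings are locally flat, and connected sum is well-defined by the annulus theorem~\cite{Quinn}.

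\subsection{Exchanging summands one block at a time}

\begin{proof}[Proof of Theorem~\ref{thm:technical}\,{\rm(ii)}]
Let $Z:=M\#kS\cong N\#kS$. It contains two copies $A$ and $B$ of $S_k^\circ$, which may intersect, such that collapsing $A$ gives $M$ and collapsing $B$ gives $N$. Both are simply-connected, so we can choose lifts $\wt A,\wt B\subseteq\wt Z$. By compactness the set
\[F:=\{g\in\pi\mid \wt A\cap g\wt B\neq\emptyset\}\]
is finite.

Let $G$ have an $(F,\delta)$-partition. In $Z_G$, the preimage of $A$ is a disjoint union of copies $A_x$ indexed by $x\in G$, and likewise for $B$. If $A_x$ meets $B_y$, then $y\in xF$. Thus by Remark~\ref{rem:partitions}, for each $0\leq i\leq v$ the submanifolds
\[B_x\quad(x\in G_1\cup\dots\cup G_i)\qquad\text{and}\qquad A_x\quad(x\in G_{i+1}\cup\dots\cup G_v)\]
are pairwise disjoint. Let $Z_i$ be the result of collapsing all of them. Then
\[Z_0\cong M_G\#k|G_0|S\qquad\text{and}\qquad Z_v\cong N_G\#k|G_0|S.\]

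For $1\leq i\leq v$, let $Z_i'$ be obtained by collapsing only those submanifolds in the list whose index is not in $G_i$. If in $Z_i'$ we collapse the $A_x$ with $x\in G_i$, we obtain $Z_{i-1}$. If we instead collapse the $B_x$ with $x\in G_i$, we obtain $Z_i$. Hence
\[Z_{i-1}\#k|G_i|S\cong Z_i'\cong Z_i\#k|G_i|S.\]
With $b:=\max_{i\geq1}|G_i|$, all of the manifolds $Z_i\#kbS$ are therefore diffeomorphic. Comparing $i=0$ with $i=v$ and using $k(|G_0|+b)\leq2k\delta|G|$ gives the result. The argument applies verbatim to topological manifolds.
\end{proof}

\subsection{Finding a summand}

\begin{lemma}\label{lem:descend}
Let $M$ be a closed, smooth or topological $4$-manifold with residually finite fundamental group. If $\wt M$ has a summand, then so does some finite regular cover of $M$, and hence so does every further cover.
\end{lemma}

\begin{proof}
The image of the summand is compact, so it meets its translate by $g$ for only finitely many $g\neq1$. Choose a finite quotient $G$ in which all of these elements are nontrivial. Then the summand projects injectively to $M_G$. It lifts to further covers because $S^\circ$ is simply-connected.
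\end{proof}

\begin{lemma}\label{lem:top-summand}
Let $M$ be a closed topological $4$-manifold with infinite fundamental group. If the intersection form of $\wt M$ is primitive and indefinite, then $\wt M$ has a topological summand.
\end{lemma}

\begin{proof}
Homology classes have compact support. So given two finite subsets of $H_2(\wt M;\Z)$, a deck transformation makes the first orthogonal to the second. It follows that the set of all products $x\cdot y$ is closed under addition, and so is the set of all squares $x\cdot x$. The first set is thus a subgroup of $\Z$, and it contains $1$ by primitivity. The second contains integers of both signs, so it too is a subgroup.

Choose $x$ and $y$ with $x\cdot y=1$. Choose $x'$ and $y'$ with $x'\cdot x'=-x\cdot x$ and $y'\cdot y'=-y\cdot y$, translated so as to be orthogonal to each other and to $x$ and $y$. Then $x+x'$ and $y+y'$ form a hyperbolic pair.

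Since $\wt M$ is simply-connected, these classes are represented by framed immersed spheres with vanishing self-intersection numbers. By the sphere embedding theorem~\cite[Chapter~5]{FQ}, \cite{PRT}, the first is represented by a locally flat embedded sphere with trivial normal bundle, and the second by an immersed sphere meeting it transversely in one point. Remove the double points of the second sphere by tubing into parallel copies of the first. Its square remains even, so a regular neighbourhood of the two spheres is homeomorphic to $S^\circ$.
\end{proof}

\begin{lemma}\label{lem:nonminimal}
Let $M$ and $M'$ be closed topological $4$-manifolds such that $M\#kS$ is homeomorphic to $M'\#(k+1)S$. Then the intersection form of $\wt M$ is primitive and indefinite.
\end{lemma}

\begin{proof}
Let $\pi:=\pi_1(M)$, and let $H$ be the hyperbolic form on $(\Z\pi)^2$. The homeomorphism gives an isometric embedding of hermitian forms
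\[(\alpha,\beta)\colon H^{k+1}\to\pi_2(M)\oplus H^k.\]
If a prime $p$ divided all intersection numbers in $\wt M$, then $\beta$ would preserve the forms modulo $p$. After augmentation, a nonsingular form of rank $2k+2$ over $\Z/p$ would embed in one of rank $2k$. This is impossible, so the form is primitive.

Next extend scalars to $\R$, and consider the real valued forms given by the coefficient of $1\in\pi$. Then $H^k$ becomes the orthogonal sum of $(\R\pi)^k$ with its standard inner product and $(\R\pi)^k$ with the negative of it. Let $T\colon(\R\pi)^{k+1}\to(\R\pi)^k$ be the component of $\beta$ between the positive parts. If the form of $\wt M$ were negative semidefinite, we would have $\|Tw\|\geq\|w\|$ for all $w$. Then $T$ would extend to an injective, bounded, equivariant operator $(\ell^2\pi)^{k+1}\to(\ell^2\pi)^k$, contradicting the monotonicity of von Neumann dimension~\cite[Chapter~1]{Lueck}. The positive semidefinite case is excluded in the same way.
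\end{proof}

\section{Proof of Theorem~\ref{thm:comm} and its applications}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
In (i) and (ii) the condition is clearly necessary. For the converse, replace $M$ and $N$ by the given finite covers, which affects none of the hypotheses. Identify the fundamental groups by a stable diffeomorphism, or by a stable homeomorphism in case (ii). Corresponding finite covers of $M$ and $N$ are then again stably equivalent, with equal Euler characteristics.

For (i), Lemma~\ref{lem:descend} lets us pass to corresponding covers of the form $M_0\#S$ and $N_0\#S$. Now apply Theorem~\ref{thm:cancel} to $M_0$ and $N_0$.

For (ii), note that the fundamental group is infinite, since it does not have property~$(\tau)$. By Lemmas~\ref{lem:top-summand} and~\ref{lem:descend} we may assume that $M=M_0\#S$. Then $N\#kS$ is homeomorphic to $M_0\#(k+1)S$ for some $k$, so $\wt N$ has a summand by Lemmas~\ref{lem:nonminimal} and~\ref{lem:top-summand}. We conclude as in (i).

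Finally, (iii) is Lemma~\ref{lem:nonminimal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2dim}]
Finite index subgroups of $2$-dimensional groups are $2$-dimensional. So (i) follows from Theorem~\ref{thm:comm}\,(i) and~\cite[Theorem~1.2]{KPT}.

For (ii) we may assume that the group is free of rank $r\geq1$, and, after passing to a finite cover, that $M$ has a summand. As $H^2(\pi_1(M);\Z/2)=0$, the manifold $M$ is spin if and only if $\wt M$ is. Perform surgery on $r$ circles that avoid the summand and represent a basis of $\pi_1(M)$, respecting a spin structure if there is one. The result $X$ is simply-connected and has a summand. It has the signature of $M$, and it is spin exactly when $M$ is. Let
\[N:=X\#r(S^1\times S^3).\]
Then $\chi(N)=\chi(M)$. For a free group the bordism groups of Section~\ref{sub:review} are detected by the signature, so $M$ and $N$ are stably diffeomorphic. By Theorem~\ref{thm:comm}\,(i) they are commensurable, and every finite cover of $N$ has the required form.

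Now let $M$ be topological with indefinite intersection form. Both $b_2(M)=\chi(M)-2(1-r)$ and $\sigma(M)$ are multiplicative under finite covers, so we may assume that $b_2^\pm(M)\geq2$. Construct $X$ and $N$ by surgery on a basis as before. Surgery preserves the Kirby--Siebenmann invariant, so $M$ and $N$ are stably homeomorphic. The intersection form of $\wt N$ contains that of $X$, which is unimodular and indefinite. Apply Theorem~\ref{thm:comm}\,(ii) with the roles of $M$ and $N$ exchanged.
\end{proof}

We also justify Example~\ref{ex:surface}. Choose a map $M\to\Sigma$ to the surface that is an isomorphism on fundamental groups. If $\wt M$ is spin, then $w_2(M)$ is pulled back from $H^2(\Sigma;\Z/2)$, and so it vanishes in a double cover. For spin $M$, the Kervaire--Milnor invariant equals the Arf invariant of a regular fibre of $M\to\Sigma$ by~\cite[Theorem~1.5 and Lemma~3.1]{KPT}. A finite cover has the same fibre with the same spin structure. Thus the type is a well-defined commensurability invariant. So are the two ratios, since $\chi$, $\sigma$, and $g-1$ are all multiplicative.

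Conversely, suppose that $M$ and $N$ have the same invariants, with surfaces of genus $g$ and $g'$. Pass to covers of degrees $2(g'-1)$ and $2(g-1)$. These have the same fundamental group, Euler characteristic, and signature. Either both have non-spin universal cover, or both are spin with the same $\tau$. By Section~\ref{sub:review} they are stably diffeomorphic, and Theorem~\ref{thm:comm}\,(i) applies.

\section{Spaces of manifolds with many summands}\label{sec:spaces}

Fix a closed $3$-manifold $Y$ and an epimorphism $\phi\colon\pi_1(Y)\to\pi$. A \emph{filling} is a compact $4$-manifold $V$ with $\partial V=Y$ such that $\pi_1(Y)\to\pi_1(V)$ is onto and has the same kernel as $\phi$. This condition is unaffected by adding or collapsing summands. Let
\[\cM\simeq\coprod_V B\Diff(V)\]
be the moduli space of fillings, where $V$ runs over the diffeomorphism classes relative to $Y$. As in~\cite{GRW} we model $\cM$ by submanifolds of $(-\infty,0]\times\R^\infty$ with fixed collared boundary. We write $\cM_V$ for the component of $V$. Gluing on the cobordism $K:=([0,1]\times Y)\#S$, which has a preferred summand, defines the stabilisation map $s\colon\cM\to\cM$.

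Every cover of a filling has connected boundary. An element of $\Diff(V)$ therefore has a unique lift that fixes this boundary, and the lift commutes with deck transformations. So for a finite quotient $G$ of $\pi$, taking covers fibrewise gives a map $\ell_G$ from $\cM$ to the moduli space $\cM^G$ of fillings of $Y_G$, taken with respect to the group $\ker(\pi\to G)$. We use the same letters for the maps induced on integral homology. By the disc theorem, $K_G$ is diffeomorphic relative to its boundary to $|G|$ stabilisation cobordisms of $Y_G$ placed end to end, with the lifted summands appearing in any order we wish. Hence
\begin{equation}\label{eq:commute}
\ell_G\circ s=s^{|G|}\circ\ell_G\colon H_j(\cM)\to H_j(\cM^G).
\end{equation}

\begin{definition}
A \emph{system} in a filling is a finite set of summands with disjoint images. For $a\geq0$, let $P_\bullet(a)$ be the semi-simplicial space whose $q$-simplices consist of a point $V\in\cM$ and a chain of systems
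\[\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_q\qquad\text{in $V$, with }|\sigma_0|\geq a.\]
The face maps omit a term of the chain. Write $P(a)$ for the realisation, and $\mathrm{pr}\colon P(a)\to\cM$ for the map that forgets the systems.
\end{definition}

Gluing on $K$ and adding its preferred summand to every term of the chain gives a map $s\colon P(a)\to P(a+1)$ with $\mathrm{pr}\circ s=s\circ\mathrm{pr}$.

We will use homological stability for labelled configuration spaces. It goes back to McDuff~\cite{McDuff} and Segal~\cite{Segal}, and we need the form proved in~\cite[Appendix~B]{CP}. Let $U$ be the interior of a compact, connected manifold of dimension at least two with nonempty boundary, equipped with a fibre bundle with path connected fibres. Let $C_p(U)$ be the space of unordered configurations of $p$ points in $U$, each labelled by a point in its fibre. Then adding a point near the boundary induces isomorphisms $H_i(C_p(U))\to H_i(C_{p+1}(U))$ for $2i+2\leq p$.

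\begin{lemma}\label{lem:stability}
The map $s\colon H_j(P(a))\to H_j(P(a+1))$ is an isomorphism for $a\geq2j+4$.
\end{lemma}

\begin{proof}
Write $P_q(a)=\coprod_{p\geq a}P_{q,p}$, where $p=|\sigma_0|$. Then $s$ maps $P_{q,p}$ to $P_{q,p+1}$.

Let $Q_{q,p}$ be the space of the following data: a point $(V',\emptyset\subsetneq\sigma_1'\subsetneq\dots\subsetneq\sigma_q')$ of $P_{q,0}$, together with an unordered set of $p$ embeddings of $D^4$, with disjoint images, in
\[U:=\mathrm{int}(V')\sm\textstyle\bigcup\sigma_q'.\]
Collapsing the summands in $\sigma_0$ gives a weak equivalence $P_{q,p}\simeq Q_{q,p}$. Indeed, after removing the interiors of the $p$ summands or of the $p$ balls, both spaces classify the same kind of bundle. Its fibres have boundary $Y$ together with $p$ unordered parametrised $3$-spheres, and they carry a chain of systems.

Forgetting the balls is a fibre bundle $Q_{q,p}\to P_{q,0}$. Its fibre is weakly equivalent to $C_p(U)$, with labels in the bundle of oriented frames. Note that $U$ is connected because $\partial S^\circ$ is. Under these equivalences, $s$ glues on a collar $[0,1]\times Y$ containing one new ball. It covers a homotopy equivalence of $P_{q,0}$, and on fibres it is the map $C_p(U)\to C_{p+1}(U)$ above.

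For $p\geq2j+4$ the relative homology of the map of fibres vanishes in degrees at most $j+1$. By the Serre spectral sequence the same is true of $s\colon P_q(a)\to P_q(a+1)$, for every $q$. By the spectral sequence of the skeletal filtration it is true of $s\colon P(a)\to P(a+1)$, which proves the lemma.
\end{proof}

The advantage of $P(a)$ is that a family can be lifted to it without any one summand being defined over the whole base.

\begin{lemma}\label{lem:lift}
Let $C$ be a finite complex and let $f\colon C\to\cM$ be a map. Suppose we are given finitely many open sets $O_\lambda\subseteq C$, a continuous family of summands $e_\lambda(y)$ of $f(y)$ for $y\in O_\lambda$, and functions $\psi_\lambda\colon C\to[0,1]$ with support in $O_\lambda$. Assume that
\begin{enumerate}[(a)]
\item for $\lambda\neq\mu$ and $y\in O_\lambda\cap O_\mu$, the summands $e_\lambda(y)$ and $e_\mu(y)$ are disjoint, and
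\item at each point of $C$, at least $a$ of the functions $\psi_\lambda$ equal $1$.
\end{enumerate}
Then $f$ lifts to $P(a)$. At a point $y$ where every $\psi_\lambda$ is $0$ or $1$, the lift is the vertex $\{e_\lambda(y)\mid\psi_\lambda(y)=1\}$.
\end{lemma}

\begin{proof}
For $0<t\leq1$ let $\sigma_t(y):=\{e_\lambda(y)\mid\psi_\lambda(y)\geq t\}$. These systems form a chain, and each has at least $a$ elements. Send $y$ to the point of the corresponding simplex whose barycentric coordinates are the lengths of the intervals of $t$ on which $\sigma_t(y)$ is constant.

To check continuity near $y_0$, let $\Lambda:=\{\lambda\mid y_0\in O_\lambda\}$. Take a compact neighbourhood $O$ of $y_0$ inside all $O_\lambda$ with $\lambda\in\Lambda$, on which the remaining functions vanish. Let $\Delta$ be the order complex of the poset of subsets of $\Lambda$ with at least $a$ elements. The summands define a continuous map $O\times\Delta\to P(a)$, and the functions $\psi_\lambda$ define a continuous map $O\to\Delta$. On $O$ the lift is the composite of the first map with the graph of the second.
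\end{proof}

\section{Proof of Theorem~\ref{thm:families}}\label{sec:families}

Throughout this section $Y:=\partial W$ and $\pi:=\pi_1(W)$, so that $W$ is a filling, and $\pi$ does not have property~$(\tau)$.

\subsection{Homotopy groups}

We need a version of the exchange in Section~\ref{sec:summands} that depends continuously on the diffeomorphism. It is given by an explicit product of swaps and their conjugates. A similar product is used by Arrighi, Nesme, and Werner~\cite{ANW} to decompose quantum cellular automata into local operations.

\begin{proof}[Proof of Theorem~\ref{thm:families}\,{\rm(i)}]
We may assume that $k\geq1$. Form $Z:=W\#kS$ by taking the connected sum inside a small half-ball at the boundary. Let $D\subseteq Z$ be the result of stabilising this half-ball, and let $e\colon S_k^\circ\to \mathrm{int}(D)$ be the inclusion. By hypothesis there is a family $f_t\in\Diff(Z)$, for $t\in D^{j+1}$, such that for $t\in S^j$ the maps $f_t$ fix $D$ pointwise and represent the given element. Choose a lift $\wt D\subseteq\wt Z$. The set
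\[F:=\{g\in\pi\mid\wt D\cap g\wt f_t(\wt D)\neq\emptyset\text{ for some }t\}\]
is finite. Choose $G$ with an $(F,1/(2k))$-partition, and put $h:=|G_0|+\max_{i\geq1}|G_i|$, so that $kh\leq|G|$. Let $D_x$ and $e_x$, for $x\in G$, be the lifts of $D$ and $e$ to $Z_G$.

Attach to $Z_G$ the cobordism $L:=([0,1]\times Y_G)\#khS$, and let $u_1,\dots,u_h\colon S_k^\circ\to L$ be the evident disjoint embeddings. Choose a function $\nu\colon G\to\{1,\dots,h\}$ that is injective on $G_0\cup G_i$ for each~$i$. The interior of $D_x\cup L$ is connected. So by the disc theorem there is a diffeomorphism $\alpha_x$ of $Z_G\cup L$, supported in this interior, that interchanges $e_x$ with $u_{\nu(x)}$ and fixes the other $u_l$ pointwise.

Let $f$ be one of the $f_t$, lifted to $Z_G$ and extended by the identity over $L$. Then $\beta_x:=f\alpha_xf^{-1}$ is supported in $f(D_x)\cup L$. It carries $fe_x$ to $u_{\nu(x)}$, and it fixes the other $u_l$ pointwise. Fix an order on $G$. Let $A_i$ be the product of the $\alpha_x^{-1}$ with $x\in G_i$, and let $B_i$ be the product of the $\beta_x$ with $x\in G_i$. Define
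\[\Phi(f):=A_0\,(A_vB_v)\cdots(A_1B_1)\,B_0\,f.\]

We claim that $\Phi(f)e_x=e_x$ for all $x$. First let $x\in G_i$ with $i\geq1$. By Remark~\ref{rem:partitions}, if $y$ is an interior element of another block, then $D_y\cap f(D_x)$ and $D_x\cap f(D_y)$ are empty. So the embedding $fe_x$ is not moved until we reach the factor $\beta_x$, which carries it to $u_{\nu(x)}$. It stays there until the factor $\alpha_x^{-1}$, because $\nu$ is injective on $G_i$. This factor carries it to $e_x$, which lies outside the supports of all later factors. If instead $x\in G_0$, then $B_0$ carries $fe_x$ to $u_{\nu(x)}$. No other element of $G$ has the same value of $\nu$, so it stays there until $A_0$ carries it to $e_x$. This proves the claim.

By the claim, $\Phi(f)$ induces a diffeomorphism of the manifold obtained by collapsing all the $e_x$, which is $W_G\cup L$. This diffeomorphism depends continuously on $t$. For $t\in S^j$, the map $f_t$ is the identity on every $D_x\cup L$. So $\beta_x=\alpha_x$, and hence $\Phi(f_t)=\Phi(\id)f_t$. Thus $t\mapsto\Phi(\id)^{-1}\Phi(f_t)$ is a null-homotopy of the lifted family in $\Diff(W_G\cup L)$. Since $kh\leq|G|$, further stabilisation gives a null-homotopy in $\Diff(W_G\#|G|S)=\Diff((W\#S)_G)$.
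\end{proof}

\subsection{Lifting families to the spaces \texorpdfstring{$P(a)$}{P(a)}}

The next proposition is the heart of Theorem~\ref{thm:families}\,(ii). A bundle whose fibres have $k$ summands has them only locally over the base, and different local choices intersect. In a suitable cover we can let each block switch from one local choice to the next at a different place in the base. Then almost all of the lifted summands are present at every point.

\begin{prop}\label{prop:key}
Let $z\in H_j(\cM)$, let $k\geq1$, and let $0<\epsilon\leq1$.
\begin{enumerate}[(i)]
\item If $s^kz=0$, then there are a finite quotient $G$ and an integer $0\leq h\leq\epsilon|G|$ such that $s^h\ell_Gz=0$.
\item If $z$ is supported on components of fillings that contain a system of $k$ summands, then there are a finite quotient $G$ and an integer $0\leq h\leq\epsilon|G|$ such that $\ell_Gz$ lies in the image of $s^{k|G|-h}$.
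\end{enumerate}
\end{prop}

\begin{proof}
In case (i), choose a finite simplicial pair $(C,C_0)$, maps $f_0\colon C_0\to\cM$ and $f\colon C\to\cM$ with $f|_{C_0}=s^kf_0$, and a class $\zeta\in H_j(C_0)$ that maps to $z$ under $f_0$ and vanishes in $H_j(C)$. Discard the components of $C$ that miss $C_0$. In case (ii), let $C_0$ be empty, and choose a finite complex $C$, a map $f$ from $C$ to the given components, and $\zeta\in H_j(C)$ with $f_*\zeta=z$. In both cases, every fibre of the bundle $E\to C$ classified by $f$ contains a system of $k$ summands.

\emph{Step 1: local systems of summands.} Cover $C$ by open sets $U_0,\dots,U_d$ such that over the closure of $U_i$ there is a continuous family $e^i=(e^i_1,\dots,e^i_k)$ of systems, together with lifts $\wt e^{\,i}_l$ to the fibrewise universal cover of $E$. For $U_0$ take a regular neighbourhood of $C_0$, and let $e^0$ extend the $k$ preferred summands over $C_0$. These lie in a trivialised part of the bundle, so they lift. For $i\geq1$ take $U_i$ small and disjoint from $C_0$.

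Let $F$ be the set of $g\in\pi$ such that, in some fibre, some $\wt e^{\,i}_l$ meets some $g\wt e^{\,i'}_{l'}$. It is finite by compactness. Put
\[c:=2j+4,\qquad \delta:=\frac{\epsilon}{k(d+1)+c}.\]
Choose $G$ with an $(F,\delta)$-partition, and write $n:=|G|$. In the fibrewise cover $E_G$ we have the lifted summands $xe^i_l$ over $U_i$, for $x\in G$. If $xe^i_l$ meets $ye^{i'}_{l'}$, then $y\in xF$.

\emph{Step 2: switching between them.} Choose a partition of unity $\rho_0,\dots,\rho_d$ subordinate to the cover. Set $r_i:=\rho_0+\dots+\rho_{i-1}$, so that $0=r_0\leq r_1\leq\dots\leq r_{d+1}=1$. Assign to the sets $G_1,\dots,G_v$ distinct numbers $t_1,\dots,t_v\in(0,1)$. Choose $\eta>0$ such that the numbers $0,t_1,\dots,t_v,1$ are more than $2\eta$ apart. Fix a continuous function $\kappa\colon\R\to[0,1]$ that vanishes on $(-\infty,\eta/2]$ and equals $1$ on $[\eta,\infty)$. For an index $\lambda=(i,x,l)$, with $x\in G_b$ and $b\geq1$, define
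\[O_\lambda:=\{r_i<t_b<r_{i+1}\}\subseteq U_i,\qquad e_\lambda:=xe^i_l,\qquad\psi_\lambda:=\kappa\big(\min\{t_b-r_i,\,r_{i+1}-t_b\}\big).\]

We check the hypotheses of Lemma~\ref{lem:lift}. Suppose that $O_{(i,x,l)}$ and $O_{(i',y,l')}$ meet, for two distinct indices. If $x$ and $y$ lie in the same set $G_b$, then $i=i'$, and the two summands are distinct lifts of members of one system. Otherwise $y\notin xF$ by Remark~\ref{rem:partitions}. In either case the summands are disjoint.

At a given point of $C$, at most $d$ of the numbers $t_b$ lie within $\eta$ of some $r_i$. For each of the others there is an $i$ such that $\psi_{(i,x,l)}=1$ for all $x\in G_b$ and all $l$. So at least
\[a:=\lceil kn(1-(d+1)\delta)\rceil\]
of the functions equal $1$. Therefore a classifying map of $E_G$ has a lift $\hat f\colon C\to P(a)$, where $P(a)$ is now formed over $\cM^G$.

\emph{Step 3: removing summands.} Let $h:=kn-a+c$. Since $\delta n\geq1$,
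\[0\leq h\leq k(d+1)\delta n+c\delta n=\epsilon n.\]
In particular $h\leq kn$, so $a\geq c$. By Lemma~\ref{lem:stability},
\begin{equation}\label{eq:iso}
s^{kn-h}=s^{a-c}\colon H_j(P(c))\to H_j(P(a))
\end{equation}
is an isomorphism.

In case (ii), write $\hat f_*\zeta=s^{kn-h}\zeta'$. Then $\ell_Gz=\mathrm{pr}_*\hat f_*\zeta=s^{kn-h}\mathrm{pr}_*\zeta'$, as required.

In case (i) we have $\rho_0=1$ on $C_0$. There $\hat f$ is the vertex given by the summands $xe^0_l$ with $x\notin G_0$, of which there are at least $a$. Over $C_0$, the bundle $E_G$ is obtained from the bundle classified by $\ell_Gf_0$ by gluing on $k$ copies of $K_G$. Identify these with $kn$ stabilisation cobordisms of $Y_G$ in such a way that the summands with $x\notin G_0$ come last. With the classifying map of $E_G$ chosen accordingly over $C_0$, we have
\[\hat f|_{C_0}=s^{a-c}\circ g\]
for a map $g\colon C_0\to P(c)$ with $\mathrm{pr}\circ g=s^h\ell_Gf_0$. As $\zeta$ vanishes in $H_j(C)$, the injectivity of \eqref{eq:iso} gives $g_*\zeta=0$. Hence $s^h\ell_Gz=\mathrm{pr}_*g_*\zeta=0$.
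\end{proof}

\begin{remark}\label{rem:persist}
By \eqref{eq:commute}, both conclusions of Proposition~\ref{prop:key} persist when we pass to a further finite cover, with $h$ multiplied by its degree. The proposition also applies to $Y_G$ and $\ker(\pi\to G)$ in place of $Y$ and $\pi$. When we use it in this way we pass to the normal core, so that the resulting cover again comes from a finite quotient of $\pi$. The same comments apply to the next lemma.
\end{remark}

The class produced by Proposition~\ref{prop:key}\,(ii) might live on the wrong components, because cancellation fails in general. The degree zero case of Proposition~\ref{prop:key}\,(i) repairs this.

\begin{lemma}\label{lem:divide}
Let $V$ be a filling, let $k\geq1$, let $z\in H_j(\cM_{V\#kS})$, and let $0<\epsilon\leq1$. Then there are a finite quotient $G$, an integer $0\leq h\leq\epsilon|G|$, and a class $z'\in H_j(\cM^G_{V_G\#hS})$ such that $\ell_Gz=s^{k|G|-h}z'$.
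\end{lemma}

\begin{proof}
By Proposition~\ref{prop:key}\,(ii) there are a quotient $G'$ of order $n$, an integer $h_0\leq\epsilon n/2$, and a class $z''$ with $\ell_{G'}z=s^{kn-h_0}z''$. We may take $z''$ to be supported on the components of finitely many fillings $V^1,\dots,V^r$ of $Y_{G'}$, each of which satisfies $V^i\#(kn-h_0)S\cong V_{G'}\#knS$. Then each of the classes
\[[V^i]-[V_{G'}\#h_0S]\in H_0(\cM^{G'})\]
is annihilated by a power of $s$. By Proposition~\ref{prop:key}\,(i) and Remark~\ref{rem:persist}, there are a larger quotient $G$, of order $mn$ say, and an integer $h_1\leq\epsilon m/2$, such that the lifts of all these classes are annihilated by $s^{h_1}$. Let $z'$ be the result of lifting $z''$ to $\cM^G$ and applying $s^{h_1}$. It is supported on the component of $V_G\#hS$, where $h:=mh_0+h_1\leq\epsilon mn$. By \eqref{eq:commute}, $s^{kmn-h}z'=\ell_Gz$.
\end{proof}

\subsection{Homology groups}

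\begin{proof}[Proof of Theorem~\ref{thm:families}\,{\rm(ii)}]
Every $W_G$ satisfies the hypotheses of the theorem. By Remark~\ref{rem:persist}, when dealing with a given class we may therefore replace $W$ by any $W_G$. Write $W\cong V\#S$ relative to the boundary.

For surjectivity, let $z\in H_j(\cM_{W\#gS})$. Apply Lemma~\ref{lem:divide} with $k=g+1$ and $\epsilon=1$. This gives $G$, an integer $h\leq|G|$, and a class $z'$ on $V_G\#hS$. The class $s^{|G|-h}z'$ lies on the component of $V_G\#|G|S\cong W_G$, and
\[s^{g|G|}\big(s^{|G|-h}z'\big)=\ell_Gz.\]
So the element of the double colimit represented by $z$ is in the image.

For injectivity, let $z\in H_j(\cM_W)$ vanish in the double colimit. After passing to a cover we may assume that $s^gz=0$ for some $g$. Apply Lemma~\ref{lem:divide} with $k=1$ and $\epsilon=1/2$. This gives $G$ and $z'$ with $\ell_Gz=s^bz'$, where $b\geq|G|/2$, and in particular $b\geq1$. By \eqref{eq:commute},
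\[s^{g|G|+b}z'=\ell_Gs^gz=0.\]
By Proposition~\ref{prop:key}\,(i) with $\epsilon=1$, there is a further cover, of degree $m$ and with lifting map $\ell'$, such that $s^m\ell'z'=0$. Hence
\[\ell'\ell_Gz=s^{bm}\ell'z'=0.\]
Thus $z$ vanishes in $\colim_GH_j(B\Diff(W_G))$, which completes the proof.
\end{proof}

\end{document}
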